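\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\GProj}{\mathrm{GProj}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rest}{\mathord{\upharpoonright}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The Gorenstein projective cotorsion pair]{Short proofs for the Gorenstein projective cotorsion pair and $\lambda$-pure-injective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
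\keywords{Gorenstein projective module; complex of free modules; cotorsion pair; deconstructible class; $\lambda$-pure-injective module}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cort\'es-Izurdiaga and \v{S}aroch that the Gorenstein projective modules over any ring form the left-hand class of a hereditary cotorsion pair, which is complete if the projective modules are $\lambda$-pure-injective for some infinite regular $\lambda$. The proof covers the full relative version, including deconstructibility. It works with subsets of the basis of a single complex of free modules, and quotes only Eklof's lemma and the Eklof--Trlifaj theorem.

We also reprove their result that, if $0^\sharp$ does not exist, all $\lambda$-pure-injective modules are pure-injective. Here a counting argument replaces the diamond principles.
\end{abstract}

\maketitle

\section{Introduction}

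Gorenstein projective modules were defined by Enochs and Jenda \cite{EJ}, who extended Auslander's modules of G-dimension zero to arbitrary rings. They are the cycles of those exact complexes of projectives which stay exact under $\Hom_R(-,C)$ for every projective $C$. Letting $C$ range over a larger class $\mathcal C$, one gets the class $\GProj_{\mathcal C}$ of $\mathcal C$-Gorenstein projective modules. For example, the flat modules give rise to the Ding projective ones.

To use such a class in relative homological algebra, one wants it to be the left-hand class of a complete cotorsion pair. \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS} proved this for the projectively coresolved Gorenstein flat modules. For the Gorenstein projective modules over a general ring, the question is still open in ZFC; see the introduction of \cite{HLZ}.

The main theorem of Cort\'es-Izurdiaga and \v{S}aroch \cite[Theorems~3.3 and~5.2]{CS} has two parts. If $\mathcal C$ contains the projective modules, then $(\GProj_{\mathcal C},\GProj_{\mathcal C}^\perp)$ is a hereditary cotorsion pair whose right-hand class is resolving. If, in addition, $\mathcal C$ consists of $\lambda$-pure-injective modules, then $\GProj_{\mathcal C}$ is deconstructible and the pair is complete. Most of the work lies in the second part. Its proof passes to periodic (strongly $\mathcal C$-Gorenstein projective) modules and decomposes a projective module by Kaplansky's theorem. It then finds small periodic subobjects by a transfinite recursion whose successor steps each contain a second transfinite recursion and a back-and-forth construction. Since the original module is only a direct summand of the periodic one, deconstructibility finally requires \cite[Theorem~7.13]{GT}, which rests on Hill's lemma. The recent relative version by Golfis \cite{Golfis} follows the same periodic method. A different approach is due to Cox \cite{Cox}, who filters complexes by means of elementary submodels, assuming supercompact cardinals or Vop\v{e}nka's principle.

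In this paper we prove both parts in full (Theorems~\ref{t:pair} and~\ref{t:complete}) without periodic modules, nested recursions, Kaplansky's theorem or Hill's lemma. The proof of the first part presents each $M\in\GProj_{\mathcal C}$ as a cycle module of a complex of \emph{free} modules, and we keep this complex. One closure argument in its basis gives a small totally acyclic subcomplex, because a single condition secures both exactness and $\lambda$-purity (Lemma~\ref{l:small}). Repeating this in the quotient filters $M$ itself. A few more lines give the consistency of the hypothesis relative to large cardinals (Proposition~\ref{p:compact}).

Several ingredients are borrowed. Lemma~\ref{l:embed} is the argument of \cite[Lemma~3.1]{CS} in direct form, and the idea of extending maps from small $\lambda$-pure submodules also comes from \cite{CS}. Complete resolutions by free modules appear in Holm's paper \cite{Holm}. Filtering a complex by degreewise split subcomplexes is a familiar technique, used for instance in \cite{BGH} and \cite{Cox}.

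The last section treats the other principal result of \cite{CS}: if $0^\sharp$ does not exist, then $\lambda$-pure-injective modules are pure-injective, so that for uncountable $\lambda$ there are enough of them only over right pure-semisimple rings (Proposition~\ref{p:sharp} and Theorem~\ref{t:sharp}). The proof in \cite{CS} combines a module built along a non-reflecting stationary set, Shelah's theorem on diamonds, and a weak diamond lemma for chains of exact sequences. We write down explicit systems of equations indexed by the branches of a tree and apply the pigeonhole principle. The counting is of the kind introduced by Hunter \cite{Hunter} and used with tree modules by \v{S}aroch \cite{Saroch}. The set of branches comes from a known consequence of Jensen's square principle, which we prove in the appendix.

No result of \cite{CS} is used in our proofs.

\section{Preliminaries}

We fix a unital ring $R$ and work with right $R$-modules. The class of projective modules is $\Proj$. For a class $\mathcal A$, the symbols $\mathcal A^\perp$ and ${}^\perp\mathcal A$ stand for its right and left orthogonals with respect to $\Ext^1_R$. A class is \emph{resolving} if it contains $\Proj$ and is closed under extensions and kernels of epimorphisms; \emph{coresolving} is the dual notion. A \emph{cotorsion pair} $(\mathcal A,\mathcal B)$ satisfies $\mathcal A^\perp=\mathcal B$ and ${}^\perp\mathcal B=\mathcal A$. It is \emph{hereditary} if $\mathcal A$ is resolving and $\mathcal B$ is coresolving. It is \emph{complete} if each module is a quotient of a member of $\mathcal A$ by a submodule lying in $\mathcal B$.

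A module is \emph{filtered} by a class $\mathcal S$ if it is the union of a continuous well-ordered chain of submodules, starting at $0$, whose consecutive factors are isomorphic to members of $\mathcal S$. These modules form the class $\Filt(\mathcal S)$. A class is \emph{deconstructible} if it equals $\Filt(\mathcal S)$ for a set $\mathcal S$. We quote two standard results.
\begin{itemize}
\item \emph{Eklof's lemma} \cite[Lemma~6.2]{GT}: $\Filt({}^\perp\mathcal C)={}^\perp\mathcal C$ for every class $\mathcal C$.
\item \emph{The Eklof--Trlifaj theorem} \cite[Theorem~6.11]{GT}: for every set $\mathcal S$ of modules, the cotorsion pair $({}^\perp(\mathcal S^\perp),\mathcal S^\perp)$ is complete.
\end{itemize}
If $(\Filt(\mathcal S),\mathcal B)$ is a cotorsion pair and $\mathcal S$ is a set, then $\mathcal B=\mathcal S^\perp$ by the first result, and the pair is complete by the second.

Let $X$ be an exact cochain complex of projective modules with cycle modules $\Z^n(X)$, and let $C$ be a module. The sequences $0\to\Z^n(X)\to X^n\to\Z^{n+1}(X)\to0$ show that the following conditions are equivalent:
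\begin{enumerate}
\item[(T1)] $\Ext^1_R(\Z^n(X),C)=0$ for all $n$;
\item[(T2)] for all $n$, every homomorphism $\Z^n(X)\to C$ extends to $X^n$;
\item[(T3)] the complex $\Hom_R(X,C)$ is exact.
\end{enumerate}

\begin{definition}
An exact complex $X$ of projective modules is \emph{$\mathcal C$-totally acyclic} if these conditions hold for all $C\in\mathcal C$. The modules isomorphic to $\Z^0(X)$ for such an $X$ form the class $\GProj_{\mathcal C}$. We put $\GProj=\GProj_{\Proj}$.
\end{definition}

The letter $\lambda$ always denotes an infinite regular cardinal. A \emph{system over} a module $A$ is a set of equations $\sum_j x_jr_j=a$, where the sum is finite, $r_j\in R$ and $a\in A$. A submodule $A\subseteq N$ is \emph{$\lambda$-pure} if every system over $A$ which has fewer than $\lambda$ equations and is solvable in $N$ is solvable in $A$. A module $B$ is \emph{$\lambda$-pure-injective} if homomorphisms to $B$ extend along all $\lambda$-pure inclusions. For $\lambda=\aleph_0$, the prefix is omitted.

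Call a system over $B$ \emph{$\lambda$-solvable} if any fewer than $\lambda$ of its equations have a common solution in $B$. As in the classical case, $B$ is $\lambda$-pure-injective if and only if all $\lambda$-solvable systems over $B$ are solvable in $B$. Indeed, freely adjoining a solution of such a system gives a $\lambda$-pure extension of $B$, and a retraction sends that solution into $B$. Conversely, the extensions of a map $A\to B$ along a $\lambda$-pure inclusion $A\subseteq N$ are the solutions of a $\lambda$-solvable system with one unknown for each element of $N$.

\section{The cotorsion pair and complexes of free modules}

In this section we prove the first part of the main theorem. The following lemma supplies the right half of a complete resolution.

\begin{lemma}\label{l:embed}
Let $\mathcal B$ be a resolving class which is closed under products and contains the injective modules. Then every $M\in{}^\perp\mathcal B$ embeds into a free module with cokernel in ${}^\perp\mathcal B$.
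\end{lemma}

\begin{proof}
Each $B\in\mathcal B$ is a quotient of a free module by a member of $\mathcal B$, so every map $M\to B$ factors through a free module. The image of $M$ there involves at most $|M|+\aleph_0$ basis elements. Hence the map factors through the free module $F$ of rank $|M|+\aleph_0$, and therefore through the evaluation map
\[e\colon M\longrightarrow F^{\Hom_R(M,F)}.\]
The target of $e$ lies in $\mathcal B$, so $e$ in turn factors through a map $\varphi\colon M\to Q$ with $Q$ free. Thus $\Hom_R(\varphi,B)$ is onto for all $B\in\mathcal B$. Taking for $B$ an injective module containing $M$, we see that $\varphi$ is monic. Then $\Ext^1_R(\Coker\varphi,B)\cong\Coker\Hom_R(\varphi,B)=0$ for all $B\in\mathcal B$.
\end{proof}

\begin{theorem}\label{t:pair}
If $\Proj\subseteq\mathcal C$, then $(\GProj_{\mathcal C},\GProj_{\mathcal C}^\perp)$ is a hereditary cotorsion pair and $\GProj_{\mathcal C}^\perp$ is resolving. Moreover, each member of $\GProj_{\mathcal C}$ is isomorphic to $\Z^0(X)$ for a $\mathcal C$-totally acyclic complex $X$ of free modules.
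\end{theorem}

\begin{proof}
Put $\mathcal B=\GProj_{\mathcal C}^\perp$. By (T3), a module $B$ lies in $\mathcal B$ if and only if $\Hom_R(X,B)$ is exact for all $\mathcal C$-totally acyclic $X$. The functors $\Hom_R(X,-)$ preserve products and short exact sequences. So $\mathcal B$ is closed under products, and it contains the third term of a short exact sequence whenever it contains the other two. It also contains $\mathcal C$ and the injective modules. Hence $\mathcal B$ is resolving and coresolving, and by dimension shifting ${}^\perp\mathcal B$ is resolving.

Let $M\in{}^\perp\mathcal B$. Splice a free resolution of $M$ with the coresolution obtained by iterating Lemma~\ref{l:embed}. This gives an exact complex $X$ of free modules with $\Z^0(X)\cong M$ and with all cycle modules in ${}^\perp\mathcal B\subseteq{}^\perp\mathcal C$. Thus ${}^\perp\mathcal B\subseteq\GProj_{\mathcal C}$, and the reverse inclusion holds by the definition of $\mathcal B$.
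\end{proof}

\section{Completeness of the cotorsion pair and $\lambda$-pure-injective modules}

We now filter the complex given by Theorem~\ref{t:pair}. Fix a cardinal $\mu\geq|R|+\lambda$ with $\mu^{<\lambda}=\mu$, for instance $\mu=2^{|R|+\lambda}$. By a \emph{basis} of a complex $X$ of free modules we mean a disjoint union $I$ of bases of the modules $X^n$. For $J\subseteq I$, let $X_J$ be the graded submodule spanned by $J$.

\begin{lemma}\label{l:small}
Let $\mathcal C$ consist of $\lambda$-pure-injective modules, and let $(X,d)$ be a $\mathcal C$-totally acyclic complex of free modules with basis $I\neq\varnothing$. Then $X_J$ is a $\mathcal C$-totally acyclic subcomplex for some nonempty $J\subseteq I$ with $|J|\leq\mu$.
\end{lemma}

\begin{proof}
We choose $J$ so that $d(J)\subseteq X_J$ and, for every $n$,
\begin{enumerate}
\item[$(*)$] each system over $X_J^n\cap\Z^n(X)$ which has fewer than $\lambda$ equations and is solvable in $\Z^n(X)$ has a solution in $d(X_J^{n-1})$.
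\end{enumerate}
A set $J$ of cardinality at most $\mu$ gives rise to at most $\mu^{<\lambda}=\mu$ such requirements, up to renaming unknowns. Since $\Z^n(X)=d(X^{n-1})$, each of them can be met by adding fewer than $\lambda$ basis elements. Start with a singleton and enlarge it in this way $\lambda$ times, taking unions at limits. The resulting set $J$ has cardinality at most $\mu$, and it meets all of its own requirements because $\lambda$ is regular.

Put $Y=X_J$. Condition $(*)$, applied to the equation $x=z$ for $z\in\Z^n(Y)$, shows that $Y$ is exact. It also shows that $\Z^n(Y)$ is $\lambda$-pure in $\Z^n(X)$. So a map from $\Z^n(Y)$ to $C\in\mathcal C$ extends to $\Z^n(X)$, and then to $X^n$ by (T2). Restricting to $Y^n$, we obtain (T2) for $Y$.
\end{proof}

This is all that is needed for the second part of the main theorem.

\begin{theorem}\label{t:complete}
Let $\mathcal C\supseteq\Proj$ consist of $\lambda$-pure-injective modules. Then $\GProj_{\mathcal C}=\Filt(\mathcal S)$, where $\mathcal S$ is a set of representatives of the members of $\GProj_{\mathcal C}$ of cardinality at most $\mu$. Hence $\GProj_{\mathcal C}$ is deconstructible, and the hereditary cotorsion pair $(\GProj_{\mathcal C},\GProj_{\mathcal C}^\perp)$ is complete.
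\end{theorem}

\begin{proof}
Theorem~\ref{t:pair} and Eklof's lemma give $\Filt(\mathcal S)\subseteq\GProj_{\mathcal C}$. For the converse, let $X$ be a $\mathcal C$-totally acyclic complex of free modules with basis $I$. By Theorem~\ref{t:pair}, it suffices to filter $\Z^0(X)$. We construct a continuous, strictly increasing chain of subcomplexes $X_\alpha$, spanned by subsets of $I$, such that $X_0=0$ and each $X_{\alpha+1}/X_\alpha$ is $\mathcal C$-totally acyclic with at most $\mu$ basis elements. At limit ordinals we take unions.

Suppose that the chain is defined up to and including $X_\alpha$. Its members are exact, since exactness is preserved by extensions and by unions of chains. Consequently,
\begin{equation}\label{e:cycles}
\Z^n(X_{\beta+1})/\Z^n(X_\beta)\cong\Z^n(X_{\beta+1}/X_\beta)\qquad(\beta<\alpha,\ n\in\mathbb Z),
\end{equation}
and $X_\alpha$ is $\mathcal C$-totally acyclic by (T1) and Eklof's lemma. The sequence
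\[0\longrightarrow X_\alpha\longrightarrow X\longrightarrow X/X_\alpha\longrightarrow0\]
splits in each degree, so the exact complex $X/X_\alpha$ is $\mathcal C$-totally acyclic by (T3). The unused elements of $I$ form a basis of it. If there are any, apply Lemma~\ref{l:small} to $X/X_\alpha$ and let $X_{\alpha+1}$ be the preimage of the resulting subcomplex.

Eventually the chain reaches $X$. By \eqref{e:cycles}, the modules $\Z^0(X_\alpha)$ then form a filtration of $\Z^0(X)$ by $\mathcal S$.
\end{proof}

For $\mathcal C=\Proj$ and $\lambda=\aleph_0$, the theorem applies to right $\Sigma$-pure-injective rings. Large cardinals make it apply to all rings. The next statement contains both \cite[Proposition~5.3]{CS} and \cite[Proposition~5.6]{CS}. Like the latter, it uses the freeness of suitable ultraproducts (cf.\ \cite[Theorem~II.3.8]{EM}), but here the required splitting is visible on a basis.

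\begin{proposition}\label{p:compact}
Let $\nu>|R|$ be an uncountable regular cardinal. If every proper $\lambda$-complete filter extends to a $\nu$-complete ultrafilter, then all projective modules are $\lambda$-pure-injective.
\end{proposition}

\begin{proof}
It is enough to solve a $\lambda$-solvable system over a free module $F$. Let $I$ be a basis of $F$, let $V$ be the set of unknowns, and put $K=F^V$. The solution sets of the subsystems of cardinality less than $\lambda$ generate a proper $\lambda$-complete filter on $K$. Extend it to a $\nu$-complete ultrafilter $\mathcal U$. The classes of the coordinate projections $K\to F$ solve the system in the ultrapower $F^K/\mathcal U$, into which $F$ is embedded diagonally.

The set $I^K/\mathcal U$ spans this ultrapower. Indeed, write the values of a function $K\to F$ as linear combinations of elements of $I$. There are fewer than $\nu$ finite sequences of coefficients, so one of them is used on a set in $\mathcal U$. The set $I^K/\mathcal U$ is also independent, since representatives of finitely many distinct members take pairwise distinct values on a set in $\mathcal U$. Thus the diagonal embedding sends $I$ to part of a basis, so it splits. A retraction carries the solution into $F$.
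\end{proof}

\begin{corollary}
If such $\nu$ and $\lambda$ exist, in particular if there is a strongly compact cardinal above $|R|$, then $\GProj$ is deconstructible and $(\GProj,\GProj^\perp)$ is complete.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{p:compact} with Theorem~\ref{t:complete}.
\end{proof}

\section{$\lambda$-pure-injective modules in the absence of $0^\sharp$}

In this section we reprove \cite[Proposition~6.1 and Theorem~6.3]{CS}. For distinct functions $s,t$ defined on the same ordinal, let $\Delta(s,t)$ be the first place where they differ.

Suppose that $0^\sharp$ does not exist, and let $\kappa$ be a singular strong limit cardinal of cofinality $\theta$. Then $2^\kappa=\kappa^+$, and Jensen's principle $\square_\kappa$ holds. These are standard consequences of the covering theorem \cite[Corollaries~18.31--18.33]{Jech} and of the validity of $\square_\kappa$ in L \cite{Jensen}. By Lemma~\ref{l:branches}, there is therefore a set $T$ of functions $\theta\to\kappa$ such that $|T|=2^\kappa$ and
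\begin{enumerate}
\item[$(\dagger)$] every $S\subseteq T$ with $|S|\leq\kappa$ has a well-ordering $\prec$ such that, for each $s\in S$, the set $\{\Delta(s,t)\mid t\prec s\}$ is bounded in $\theta$.
\end{enumerate}

\begin{proposition}\label{p:sharp}
If $0^\sharp$ does not exist, then every $\lambda$-pure-injective module $B$ is pure-injective.
\end{proposition}

\begin{proof}
Fix a set $V$ of unknowns and put $G=B^V$. Call a subset of $G$ \emph{affine} if it is nonempty and is the solution set of a system over $B$. Such a set is a coset of the group of solutions of the associated homogeneous system, and all cosets of that group are affine. We show that every well-ordered decreasing chain of affine sets has a common point. It then follows, by induction on the number of equations, that finitely solvable systems are solvable: enumerate an infinite system by its cardinality and consider the solution sets of the proper initial segments.

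Suppose that $(a_i+H_i\mid i<\theta)$ is such a chain with empty intersection and with $\theta$ least possible. Then $\theta$ is an infinite regular cardinal. For $i\leq j$ we have $H_j\subseteq H_i$ and $a_j-a_i\in H_i$. Take a strong limit cardinal $\kappa>|G|+\lambda+\theta$ of cofinality $\theta$, and take $T$ as above. For each function $\ep\colon T\to\{0,1\}$, consider the following conditions on a family $(z_s\mid s\in T)$ of elements of $G$:
\begin{equation}\label{e:system}
z_s-\ep(s)a_i\equiv z_t-\ep(t)a_i \pmod{H_i}\qquad\text{whenever $i<\theta$ and $s\rest i=t\rest i$.}
\end{equation}
They amount to a system over $B$ with unknowns indexed by $T\times V$.

\emph{Each of these systems is solvable.} Since $B$ is $\lambda$-pure-injective, it suffices to satisfy \eqref{e:system} on a given $S\subseteq T$ with $|S|<\lambda$. We choose the $z_s$ by recursion along a well-ordering from $(\dagger)$. For $t\prec s$, the conditions on the pair $s,t$ say that $z_s$ lies in the affine set
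\[D_t=z_t+(\ep(s)-\ep(t))a_i+H_i,\qquad\text{where } i=\Delta(s,t).\]
If also $u\prec s$ and $\Delta(s,u)\geq i$, then $u\rest i=t\rest i$, and \eqref{e:system} for the pair $u,t$ gives $D_u\subseteq D_t$. So the sets $D_t$ form a decreasing chain indexed by the ordinals $\Delta(s,t)$. By $(\dagger)$, this chain is shorter than $\theta$. By the minimality of $\theta$ it has a common point, which we take as $z_s$.

\emph{They cannot all be solvable.} For each $\ep$, fix a solution $(z^\ep_s\mid s\in T)$. By \eqref{e:system}, the rule
\[y_\ep(s\rest i)=z^\ep_s-\ep(s)a_i+H_i\in G/H_i\]
defines a function on the set of proper initial segments of members of $T$. This set has at most $\kappa^{<\theta}=\kappa$ elements, so there are at most $2^\kappa$ possibilities for $y_\ep$. But there are $2^{2^\kappa}$ functions $\ep$. Hence there are $\ep,\ep'$ and $s\in T$ with $y_\ep=y_{\ep'}$, $\ep(s)=1$ and $\ep'(s)=0$. Then $z_s^\ep-z_s^{\ep'}\in a_i+H_i$ for all $i<\theta$, contrary to the choice of the chain.
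\end{proof}

Recall that $R$ is \emph{right pure-semisimple} if all right modules are pure-injective. We deduce the characterization of these rings by the usual argument in the style of Chase \cite{Chase}. It relies on the classical fact that a module with the descending chain condition on subgroups defined by positive primitive (pp) formulas in one free variable is pure-injective \cite[Theorem~4.4.5]{Prest}.

\begin{theorem}\label{t:sharp}
If $0^\sharp$ does not exist, then the following are equivalent:
\begin{enumerate}
\item $R$ is right pure-semisimple;
\item for every infinite regular $\lambda$, each module embeds $\lambda$-purely into a $\lambda$-pure-injective module;
\item the same holds for some uncountable regular $\lambda$;
\item each countably presented pure-projective module embeds $\aleph_1$-purely into a module which is $\lambda$-pure-injective for some infinite regular $\lambda$.
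\end{enumerate}
\end{theorem}

\begin{proof}
The definitions give $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$. Assume (4), and suppose that some module $M$ is not pure-injective. Then there are pp formulas $\varphi_n(x)$, $n<\omega$, such that the groups $\varphi_n(M)$ strictly decrease. Passing to conjunctions, we may assume that $\varphi_{n+1}$ implies $\varphi_n$ in all modules. Let $F_n$ be the module presented by the finitely many variables and equations of $\varphi_n$, and let $c_n\in\varphi_n(F_n)$ be the generator corresponding to $x$. Every element of $\varphi_n(M)$ is the image of $c_n$ under a homomorphism, so $c_n\notin\varphi_{n+1}(F_n)$.

Put $F=\bigoplus_{n<\omega}F_n$. The conditions
\[x-(c_0+\dots+c_n)\in\varphi_{n+1}(F)\qquad(n<\omega)\]
are expressed by a countable system over $F$. It is finitely solvable, since $x=c_0+\dots+c_m$ satisfies the conditions with $n\leq m$. By (4) and Proposition~\ref{p:sharp}, $F$ is $\aleph_1$-pure in a pure-injective module, so some $x\in F$ satisfies all of them. The $n$th coordinate of $x$ is zero for some $n$. Projecting to $F_n$ gives $c_n\in\varphi_{n+1}(F_n)$, a contradiction.
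\end{proof}

\appendix

\section{A lemma involving the square principle}

For a singular cardinal $\kappa$, the principle $\square_\kappa$ provides a closed unbounded set $C_\alpha\subseteq\alpha$ with $|C_\alpha|<\kappa$ for each limit ordinal $\alpha<\kappa^+$, in such a way that $C_\beta=C_\alpha\cap\beta$ whenever $\beta<\alpha$ is a limit point of $C_\alpha$. The lemma below is not new. It is a form of the fact that $\square_\kappa$ implies Shelah's principle $\mathrm{ADS}_\kappa$; see \cite{CFM}. We include the standard argument.

\begin{lemma}\label{l:branches}
Let $\kappa$ be a singular cardinal of cofinality $\theta$ such that $\square_\kappa$ holds. Then there is a set $T$ of $\kappa^+$ functions $\theta\to\kappa$ which satisfies $(\dagger)$.
\end{lemma}

\begin{proof}
Let $(\kappa_i\mid i<\theta)$ be an increasing sequence of infinite cardinals cofinal in $\kappa$. Write each $\alpha<\kappa^+$ as an increasing union of sets $P_\alpha^i$, $i<\theta$, with $|P_\alpha^i|\leq\kappa_i$. For limit $\alpha$, arrange that $C_\alpha\subseteq P_\alpha^i$ whenever $|C_\alpha|\leq\kappa_i$. Define recursively
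\[f_\alpha(i)=\sup\{f_\beta(i)+1\mid\beta\in P_\alpha^i\}<\kappa_i^+.\]
If $\alpha<\beta$, then $f_\alpha(i)<f_\beta(i)$ for all sufficiently large $i$. Put $T=\{f_\alpha\mid\alpha<\kappa^+\}$.

Call $g\colon E\to\theta$ a \emph{witness} for $E\subseteq\kappa^+$ if $f_\alpha(i)<f_\beta(i)$ whenever $\alpha<\beta$ lie in $E$ and $i\geq\max\{g(\alpha),g(\beta)\}$. Given a witness, well-order $E$ so that $g$ is nondecreasing. Then $\Delta(f_\alpha,f_\beta)\leq g(\beta)$ whenever $\alpha$ precedes $\beta$. So it suffices to show, by induction, that each ordinal $\gamma<\kappa^+$ has a witness.

To pass from $\gamma$ to $\gamma+1$, put $g(\gamma)=0$ and increase each earlier value $g(\alpha)$ so that $f_\alpha(i)<f_\gamma(i)$ for $i\geq g(\alpha)$.

Let $\gamma$ be a limit ordinal, and let $g_\delta$ be a witness for $\delta$, for each $\delta<\gamma$. Some closed unbounded $E\subseteq\gamma$ has a witness $h$. If $\cf\gamma=\omega$, any cofinal set of order type $\omega$ will do, as each of its elements has finitely many predecessors in it. Otherwise, let $E$ be the set of limit points of $C_\gamma$ below $\gamma$. For $\delta<\delta'$ in $E$ we have $\delta\in C_{\delta'}\subseteq P^i_{\delta'}$ as soon as $\kappa_i\geq|C_\gamma|$, so a constant $h$ works.

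For $\alpha<\gamma$, let $\overline\alpha$ be the least element of $E$ greater than $\alpha$. If $\alpha\geq\min E$, let $\underline\alpha$ be the greatest element of $E$ not exceeding $\alpha$. Choose $g(\alpha)\geq g_{\overline\alpha}(\alpha),h(\overline\alpha),h(\underline\alpha)$ so large that
\[f_{\underline\alpha}(i)\leq f_\alpha(i)<f_{\overline\alpha}(i)\qquad\text{for all } i\geq g(\alpha),\]
omitting the conditions on $\underline\alpha$ when it is undefined. Let $\alpha<\beta<\gamma$ and $i\geq g(\alpha),g(\beta)$. If $\overline\alpha=\overline\beta$, then $f_\alpha(i)<f_\beta(i)$ because $g_{\overline\alpha}$ is a witness. Otherwise $\overline\alpha\leq\underline\beta$, and
\[f_\alpha(i)<f_{\overline\alpha}(i)\leq f_{\underline\beta}(i)\leq f_\beta(i).\]
Thus $g$ is a witness for $\gamma$.
\end{proof}

\end{document}
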